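# The critical stochastic quasi-geostrophic equation: global well-posedness up to the Dalang threshold, large deviations and ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and pathwise uniqueness for the critical surface quasi-geostrophic (SQG) equation with nonlinear multiplicative noise and arbitrary continuous initial data. The noise need not be trace class: its spatial covariance may blow up like $|x-y|^{-\beta}$ for any $\beta<1$. This is the whole scaling-subcritical range, and it is sharp. The corresponding sharp result holds for stronger dissipation. We also prove large deviation principles in the uniform norm, for paths and for invariant measures, and unique ergodicity for nondegenerate additive noise. The main tool is a splitting of the solution in which the large part obeys a maximum principle however rough the noise is.

## 1. Introduction

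### 1.1 Setting

On $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$ we study

$$d\theta+(u\cdot\nabla\theta+\Lambda^a\theta)\,dt=f\,dt+\sqrt\varepsilon\,\Pi[\sigma(x,\theta)\,dW],\qquad u=R^\perp\theta. \tag{1}$$

Here $\Lambda=(-\Delta)^{1/2}$, $R=\nabla\Lambda^{-1}$, $R^\perp=(-R_2,R_1)$, and $\Pi$ subtracts the spatial mean. We take $0<\varepsilon\le1$ and $1\le a<2$. The critical case is $a=1$. In the notation of [LRZ], $a=2\alpha$.

The noise is white in time. Its spatial covariance is a symmetric nonnegative-definite kernel $q$ with

$$|q(x,y)|\le A\,d(x,y)^{-\beta},\qquad 0\le\beta<a, \tag{2}$$

where $d$ is the distance on $\mathbb T^2$. For Riesz kernels, $\beta<a$ is Dalang's condition [D], under which the *linear* equation has function-valued solutions. Diagonalizing the compact operator with kernel $q$, we write $W=\sum_k g_kB^k$. The $B^k$ are independent Brownian motions on a filtered space satisfying the usual conditions, and

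$$\sum_k\langle g_k,\phi\rangle^2=\iint q(x,y)\phi(x)\phi(y)\,dx\,dy.$$

We assume that $\sigma$ and $\partial_\theta\sigma$ are continuous on $\mathbb T^2\times\mathbb R$, and that one of the following holds.

**(A)** $\sigma$ is bounded, and $f$ is a mean-zero element of $B^{-(a+\beta)/2}_{\infty,\infty}$.

**(B)** $|\sigma(x,\theta)|\le A(1+|\theta|)$, $\beta=0$ and $f=0$.

Since $\beta$ may be increased, (A) allows any force of Hölder regularity greater than $-a$. Condition (B) covers the examples of noise given in [LRZ].

The *model noise* is $\sigma=1$, $\dot W=\Lambda^{-s_0}\xi$, with $\xi$ space-time white noise. It satisfies (2) for some $\beta<a$ when $s_0>1-a/2$. It is trace class in $L^2$ only when $s_0>1$.

Let $X$ be the space of continuous mean-zero functions on $\mathbb T^2$ with the supremum norm. A *solution* is an adapted process with continuous paths in $X$ that satisfies (1) against smooth test functions.

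### 1.2 Previous results

Deterministic global regularity for $a=1$ is due to Kiselev, Nazarov and Volberg [KNV] and to Caffarelli and Vasseur [CV]. Constantin, Tarfulea and Vicol [CTV] treat forces in $L^\infty\cap H^1$.

For trace-class noise, Röckner, Zhu and Zhu [RZZ2] constructed martingale solutions for all $a\in(0,2)$, and proved uniqueness and ergodicity for $a>1$. See also [BM], and [RZZ1] for local solutions. Liu, Röckner and Zhu [LRZ] proved the Freidlin–Wentzell principle for $a>1$. In a setting without uniqueness, Wang and Wu [WW] obtained a large deviation upper bound and a restricted lower bound.

Chen and Zhang [CZ] record that well-posedness of the equation of [RZZ2] is open for $a=1$, and they prove it for additive noise. Their linear estimates allow sources of Sobolev regularity greater than $-a/2$.

For distribution-valued solutions there are local results with stronger dissipation [IS, FS], a theory of energy solutions for particular additive noise [T], and non-unique global solutions built by convex integration [HLZZ].

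### 1.3 Results

Put $\rho_*=(a-\beta)/2$.

**Theorem 1.** Assume (A) or (B). For every $\theta_0\in X$, equation (1) has a global solution, and it is pathwise unique. For every $T$, it depends continuously on $\theta_0$ in $C([0,T];X)$, in probability. Almost surely $\theta\in C((0,\infty);C^\gamma)$ for every $\gamma<\rho_*$.

The range of noise is sharp. For the model noise with $s_0\le1-a/2$ and $f=0$, no solution exists, even up to a positive stopping time.

Write $\mathcal N(\theta)=\operatorname{div}(\theta R^\perp\theta)$, $G_k(\theta)=\Pi[\sigma(\cdot,\theta)g_k]$, and $G(\theta)h=\sum_kh_kG_k(\theta)$ for $h\in\ell^2$. A *$K$-control* is a predictable $\ell^2$-valued process $h$ with $\int|h|^2dt\le K$ almost surely. We prove well-posedness, for every $\varepsilon\in[0,1]$ and every $K$-control, for

$$d\theta+(\mathcal N(\theta)+\Lambda^a\theta)\,dt=(f+G(\theta)h)\,dt+\sqrt\varepsilon\,G(\theta)\,dB. \tag{3}$$

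The *skeleton equation* is (3) with $\varepsilon=0$. Denote its solution from $\theta_0$ by $\theta^h$.

**Theorem 2.** Assume (A) or (B), and let $\theta_0\in X$. As $\varepsilon\to0$, the solutions of (1) satisfy the large deviation principle in $C([0,T];X)$, with speed $1/\varepsilon$ and good rate function

$$I(\phi)=\inf\Big\{\tfrac12\int_0^T|h|^2dt:\ \theta^h=\phi\Big\}.$$

**Theorem 3.** Assume (A).

(a) The solutions form a Feller Markov process on $X$ that has an invariant probability measure.

(b) Let $a=1$ and take the model noise with $s_0>1/2$. Then the invariant measure is unique, and the law of every solution converges to it in total variation.

(c) Let $a=1$ and $f=0$. Then every family $(\mu^\varepsilon)$ of invariant measures satisfies the large deviation principle in $X$, with speed $1/\varepsilon$ and good rate function

$$V(x)=\inf\tfrac12\int_{-\infty}^0|h|^2dt.$$

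The infimum is over skeleton solutions on $(-\infty,0]$ with $\theta(0)=x$ and $\theta(t)\to0$ in $X$ as $t\to-\infty$.

For $a=1$, the scaling $\theta(\lambda t,\lambda x)$ preserves the supremum norm and multiplies Riesz noise by $\lambda^{(1-\beta)/2}$. So Theorem 1 allows large data in a critical space, and noise in the whole subcritical range. To my knowledge, this range is new even for additive noise and even for $a>1$. The range of forces appears to be new even when $\sigma=0$. We make no claim for $a<1$.

### 1.4 The idea

For rough noise the energy input is infinite, so energy estimates for $\theta$ are unavailable. Subtracting the solution $z$ of the linear equation, as in [DD], leaves the distribution $u\cdot\nabla z$ as a source. This destroys the maximum principle.

Instead, we let each dyadic block of the noise drive its own damped equation, transported by a smoothed velocity. The blocks have bounds that do not depend on the size of that velocity. They are reassembled into a small Hölder function $w$.

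The source in the equation for $v=\theta-w$ is then a commutator. It is bounded *pointwise* by the increments of $v$, integrated against a kernel smaller than that of $\Lambda^a$. At a maximum point, the dissipation absorbs it. Whenever $w$ reaches a fixed small size, we add it to $v$ and restart. The restarts occur at a bounded rate, whatever the size of $\theta$.

## 2. Notation and a linear estimate

We assume (A) until Section 5.4. Functions on $\mathbb T^2$ are identified with periodic functions on $\mathbb R^2$, and integrals in $z$ are over $\mathbb R^2$. Thus

$$\Lambda^av(x)=c_a\,\mathrm{p.v.}\int(v(x)-v(x+z))|z|^{-2-a}dz.$$

Let $\mathcal H$ be the mean-zero space $H^{-a/2}$, with $\langle\phi,\psi\rangle_{\mathcal H}=\langle\phi,\Lambda^{-a}\psi\rangle$. Let $\|\cdot\|_{HS}$ be the Hilbert–Schmidt norm from $\ell^2$ to $\mathcal H$.

Fix a smooth radial $\varphi:\mathbb R^2\to[0,1]$ that equals $1$ on the ball of radius $1/2$ and vanishes outside the open unit ball. Set

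$$S_j=\varphi(2^{-j}D),\qquad P_j=S_j-S_{j-1},\qquad Q_j=S_{j+1}-S_{j-2}.$$

Then $Q_jP_j=P_j$ and $Q_jS_{j-3}=0$. On mean-zero functions, $\sum_{j=1}^NP_j=S_N$.

The periodic kernel of $P_j$ is $O(1)$ in $L^1$ and $O(2^{2j})$ in $L^\infty$. So the convolution of its absolute value with $d(\cdot,0)^{-\beta}$ is $O(2^{\beta j})$, and (2) gives

$$\sup_x\sum_k|P_jG_k(\theta)(x)|^2\le C2^{\beta j}\|\sigma(\cdot,\theta)\|_\infty^2. \tag{4}$$

Since $\beta<a$, it follows that, uniformly in $\theta$,

$$\|G(\theta)\|_{HS}\le C,\qquad \|(I-S_N)G(\theta)\|_{HS}+\|(I-S_N)f\|_{H^{-a}}\le C2^{-\rho_*N}. \tag{5}$$

The same computation shows that $G$ is Lipschitz for $\|\cdot\|_{HS}$ on bounded subsets of $X$.

Following an idea of D. Li [L], define

$$L_j=\Lambda^a+\lambda_jS_{j-3},\qquad\lambda_j=c_02^{aj}.$$

Let $\phi_{j-3}$ be the Schwartz kernel of $S_{j-3}$. Then

$$L_jv(x)=\lambda_jv(x)+\mathrm{p.v.}\int(v(x)-v(x+z))\big[c_a|z|^{-2-a}-\lambda_j\phi_{j-3}(z)\big]dz.$$

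The bracket is even. By scaling, it is nonnegative for all $j$ once $c_0>0$ is small. Fix such a $c_0$. Then, for even integers $p$,

$$\int_{\mathbb T^2}v^{p-1}L_jv\ge\lambda_j\|v\|_p^p,\qquad Q_jL_j=\Lambda^aQ_j. \tag{6}$$

**Lemma 1.** Let $p\ge2$ be even and $\nu\ge0$. Let $b$ be a progressively measurable divergence-free field, smooth in $x$ locally uniformly in $t$. Put $\mathcal L=b\cdot\nabla+L_j-\nu\Delta$.

(a) If $\partial_ty+\mathcal Ly=F$, then

$$\|y(t)\|_p\le e^{-\lambda_jt}\|y(0)\|_p+\int_0^te^{-\lambda_j(t-s)}\|F(s)\|_p\,ds.$$

(b) Let $\theta$ be any progressively measurable $X$-valued process. If $dY+\mathcal LY\,dt=P_jG(\theta)\,dB$ and $Y(0)=0$, then

$$\mathbb E\sup_{s\le t}\|Y(s)\|_p^p\le C_p\,t\,2^{(a-p\rho_*)j}.$$

The constant does not depend on $b,\nu,j$ or $\theta$.

*Proof.* By (6) and $\operatorname{div}b=0$, we have $\int y^{p-1}\mathcal Ly\ge\lambda_j\|y\|_p^p$. This proves (a).

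For (b), put $\Gamma=2^{\beta j/2}$. Itô's formula and (4) give

$$d\|Y\|_p^p+p\lambda_j\|Y\|_p^p\,dt\le C\Gamma^2\|Y\|_p^{p-2}dt+dM,\qquad d\langle M\rangle\le C\Gamma^2\|Y\|_p^{2p-2}dt.$$

Young's inequality gives $C\Gamma^2\|Y\|_p^{p-2}\le\lambda_j\|Y\|_p^p+C'\lambda_j^{1-p/2}\Gamma^p$. Localizing and taking expectations, we obtain

$$\mathbb E\int_0^t\big(\lambda_j\|Y\|_p^p+\Gamma^2\|Y\|_p^{p-2}\big)ds\le Ct\lambda_j^{1-p/2}\Gamma^p\le Ct2^{(a-p\rho_*)j}.$$

Finally, the Burkholder–Davis–Gundy inequality gives

$$\mathbb E\sup_{s\le t}|M|\le\tfrac12\mathbb E\sup_{s\le t}\|Y\|_p^p+C\,\mathbb E\int_0^t\Gamma^2\|Y\|_p^{p-2}ds.$$

Combining these estimates proves (b). ∎

## 3. The maximum principle

Fix $\delta\in(0,1/4]$ and an even integer $p$ such that $\rho=\delta+2/p$ satisfies $\rho+a/p<\rho_*$. For $Z=(Z_1,\dots,Z_N)$ put

$$\|Z\|_*=\max_j2^{\rho j}\|Z_j\|_p,\qquad w=\sum_{j=1}^NQ_jZ_j.$$

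The $Z_j$ are not assumed to be frequency localized. The space $B^\rho_{p,\infty}$ is an algebra embedded in $C^\delta$. Both $w$ and $R^\perp w$ have norm at most $C\|Z\|_*$ in it. Hence

$$\|w\|_{C^\delta}+\|R^\perp w\|_{C^\delta}\le C\|Z\|_*,\qquad\|P_j\mathcal N(w)\|_p\le C2^{(1-\rho)j}\|Z\|_*^2. \tag{7}$$

For mean-zero $v\in C^2$ and $b=R^\perp v$, define

$$\mathcal E(v,Z)=\sum_{j=1}^N\big[Q_j(S_jb\cdot\nabla Z_j)-b\cdot\nabla Q_jZ_j\big].$$

In this section, constants depend only on $a,\delta,p,\varphi$.

**Lemma 2.** Write $v_x(z)=|v(x+z)-v(x)|$ and $r=|x-y|$. Then

$$|\mathcal E(v,Z)(x)|\le C\|Z\|_*\int v_x(z)\min(|z|^{\delta-3},|z|^{-4})\,dz, \tag{8}$$

$$|b(x)-b(y)|\le C\int(v_x(z)+v_y(z))\min(|z|^{-2},r|z|^{-3},r|z|^{-4})\,dz. \tag{9}$$

*Proof.* For $k\ge1$ let

$$o_k(x)=\int2^{2k}(1+2^k|z|)^{-4}v_x(z)\,dz.$$

The kernel of $P_kR^\perp$ is a rescaled Schwartz function with integral zero. Subtracting $v(x)$ under the integral gives

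$$|P_kb(x)|\le Co_k(x),\qquad|\nabla P_kb(x+z)|\le C2^k(1+2^k|z|)^4o_k(x). \tag{10}$$

Let $\chi_j$ be the kernel of $Q_j$. Since $\operatorname{div}S_jb=0$, the $j$-th term of $\mathcal E(x)$ equals

$$\int\nabla\chi_j(z)\cdot\big(S_jb(x-z)-S_jb(x)\big)Z_j(x-z)\,dz-\sum_{k>j}P_kb(x)\cdot\nabla Q_jZ_j(x).$$

By (10),

$$|S_jb(x-z)-S_jb(x)|\le C|z|(1+2^j|z|)^4\sum_{k\le j}2^ko_k(x).$$

By Hölder's inequality and the rapid decay of $\chi_j$,

$$\int|\nabla\chi_j(z)|\,|z|(1+2^j|z|)^4|Z_j(x-z)|\,dz+2^{-j}\|\nabla Q_jZ_j\|_\infty\le C2^{2j/p}\|Z_j\|_p\le C2^{-\delta j}\|Z\|_*.$$

Therefore

$$|\mathcal E(x)|\le C\|Z\|_*\sum_j2^{-\delta j}\Big(\sum_{k\le j}2^ko_k(x)+2^j\sum_{k>j}o_k(x)\Big)\le C\|Z\|_*\sum_k2^{(1-\delta)k}o_k(x).$$

Since $\sum_{k\ge1}2^{(3-\delta)k}(1+2^k|z|)^{-4}\le C\min(|z|^{\delta-3},|z|^{-4})$, this proves (8).

Also by (10), $|P_kb(x)-P_kb(y)|\le C\min(1,2^kr)(o_k(x)+o_k(y))$. Summing over $k\ge1$ gives (9). ∎

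For $\ell\ge0$ and $\gamma>0$, define

$$m_{\ell,\gamma}(v)=\max_{x,y}\big(v(x)-v(y)-\ell\,d(x,y)^\gamma\big)\ge0.$$

Thus $m_{0,\gamma}(v)=\operatorname{osc}v$, and $m_{\ell,\gamma}(v)=0$ means $[v]_{C^\gamma}\le\ell$.

The next proof uses the two-point method of [KNV]. Time-dependent moduli appear in [K], and Hölder exponents of size $1/\|v\|_\infty$ appear in [CTV].

**Lemma 3.** There are $\eta,c_1>0$ and $c_2\in(0,\delta]$ with the following property. Suppose that, on a time interval, $\|Z\|_*\le\eta$, $\operatorname{osc}v\le M$, and $v\in C_tC_x^2\cap C_t^1C_x$ solves

$$\partial_tv+R^\perp(v+w)\cdot\nabla v+\Lambda^av-\nu\Delta v=\mathcal E(v,Z),\qquad\nu\ge0. \tag{11}$$

Let $\gamma=\gamma(M):=c_2/(1+M)$ and $\ell\ge0$. Then $m(t)=m_{\ell,\gamma}(v(t))$ is locally Lipschitz, and

$$m'\le-c_1(m+\ell)\quad\text{a.e. on }\{m>0\}.$$

*Proof.* By (7), we may take $\eta$ so small that

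$$\operatorname{osc}w\le1,\qquad\|R^\perp w\|_\infty\le1,\qquad[w]_{C^{\gamma}}\le1\ \text{ for all }0<\gamma\le\delta. \tag{12}$$

The Lipschitz property is clear. Fix a time at which $m>0$ and $m$ is differentiable, and take a maximizing pair $x,y$. Then

$$m'=\partial_tv(x)-\partial_tv(y).$$

Lift the points to $\mathbb R^2$ so that $r=|x-y|=d(x,y)\in(0,\sqrt2\pi]$. Put $\omega(s)=m+\ell s^\gamma$ and $\bar\omega=\omega(r)$. Then $v(x')-v(y')\le\omega(|x'-y'|)$ for all $x',y'\in\mathbb R^2$, and $v(x)-v(y)=\bar\omega\le M$.

Define $\psi(z)=\omega(|x-y+z|)-\bar\omega$ and

$$d_+(z)=\psi(z)-v(x+z)+v(x),\qquad d_-(z)=\psi(-z)+v(y+z)-v(y).$$

Both $d_\pm$ are nonnegative, vanish at $0$, and are $C^2$ near $0$. Hence

$$\mathcal D=\int(d_++d_-)|z|^{-2-a}dz$$

is finite. For $2r\le|z|\le3r$,

$$d_+(z)+d_-(z+x-y)=\omega(|x-y+z|)+\omega(|z|)-\bar\omega\ge\bar\omega.$$

Integrating over this annulus gives $\mathcal D\ge c\bar\omega r^{-a}$. Since $a\ge1$ and $r$ is bounded,

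$$\bar\omega\,(r^{-a}+r^{-1}+r^{\delta-1})\le C\mathcal D. \tag{13}$$

Next, $\psi(z)=\ell r^\gamma(s^\gamma-1)$ with $s=|x-y+z|/r$, and $\ell r^\gamma\le\bar\omega$. Thus $|\psi(z)|\le\gamma\bar\omega(1+s^{1/2})|\log s|$ for all $z$. For $|z|\le r/2$, Taylor's formula gives

$$|\psi(z)|\le C\gamma\bar\omega|z|/r,\qquad|\psi(z)+\psi(-z)|\le C\gamma\bar\omega|z|^2/r^2.$$

Rescaling $z$ by $r$, and using $0<\delta\le1/4$ and (13), we get

$$\int\frac{|\psi(z)+\psi(-z)|}{|z|^{2+a}}dz+\int\frac{|\psi(z)|}{|z|^{3-\delta}}dz+\frac1r\int|\psi(z)|\min(|z|^{-2},r|z|^{-3})\,dz\le C\gamma\mathcal D. \tag{14}$$

We now estimate each term of (11). We use $v_x(z)\le d_+(z)+|\psi(z)|$, $v_y(z)\le d_-(z)+|\psi(-z)|$, and $\min(|z|^{-3},|z|^{-4})\le|z|^{-2-a}$.

*Dissipation.* By (14),

$$-\Lambda^av(x)+\Lambda^av(y)=-c_a\mathcal D+c_a\int\frac{\psi(z)+\psi(-z)}{|z|^{2+a}}dz\le(-c_a+C\gamma)\mathcal D.$$

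*Viscosity.* The function $v(x+z)-v(y+z)$ is maximal at $z=0$. So $\Delta v(x)-\Delta v(y)\le0$.

*Commutator.* By (8) and (14), $|\mathcal E(x)|+|\mathcal E(y)|\le C\eta\mathcal D$.

*Transport.* Since $\nabla d_\pm(0)=0$, the gradients $\nabla v(x)$ and $\nabla v(y)$ coincide. Their length is $\omega'(r)\le\gamma\bar\omega/r$. By (9), (12) and (14), the velocity $u=R^\perp(v+w)$ satisfies $|u(x)-u(y)|\le2+Cr\mathcal D$. So, by (13), the transport terms contribute at most

$$\gamma\bar\omega(2/r+C\mathcal D)\le C\gamma(1+M)\mathcal D.$$

Altogether, $m'\le(-c_a+C\eta+Cc_2)\mathcal D\le-c_a\mathcal D/2$ when $\eta$ and $c_2$ are small. Finally, $\mathcal D\ge c(mr^{-a}+\ell r^{\gamma-a})\ge c'(m+\ell)$. ∎

## 4. Approximate solutions

Fix $N$, $\varepsilon\in[0,1]$ and a $K$-control $h$. Put $\nu=2^{-5N}$ and $\theta^N=v+w$. We couple (11) with the equations

$$\begin{aligned}dZ_j&+(S_jR^\perp v\cdot\nabla Z_j+L_jZ_j-\nu\Delta Z_j)\,dt\\&=P_j\big[(f-\mathcal N(w)+G(\theta^N)h)\,dt+\sqrt\varepsilon\,G(\theta^N)\,dB\big],\qquad1\le j\le N.\end{aligned} \tag{15}$$

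Start at $\tau_0=0$ from $v=e^{\nu\Delta}\theta_0$ and $Z=0$. Let $\tau_{i+1}$ be the first time after $\tau_i$ at which $\|Z\|_*=\eta$. At that time, replace $(v,Z)$ by $(v+w,0)$ and continue. A restart does not change $\theta^N$.

**The scheme is well defined.** For fixed $N$, (11) and (15) form a semilinear parabolic system for $(v,Z)$ in $H^5$. The nonlinear terms map $H^5$ to $H^4$, and the noise coefficient is Hilbert–Schmidt into $H^5$. Both are Lipschitz on bounded sets, with a factor $|h(t)|$ in the control term. The usual contraction argument gives a unique maximal solution. It has mean zero, and $v$ has the regularity required in Lemma 3.

This solution cannot explode while $\|Z\|_*\le\eta$. Indeed, Lemma 3 with $\ell=0$ bounds $\operatorname{osc}v$. With $\ell=[v(\tau_i)]_{C^\gamma}$, it then bounds $[v]_{C^\gamma}$, and hence $\|R^\perp v\|_\infty$. The trigonometric polynomials $w$ and $S_jR^\perp v$ are bounded in every $C^k$. By the tame product estimate, the nonlinear terms in $H^4$ therefore grow at most linearly in $\|(v,Z)\|_{H^5}$. The noise coefficient is bounded, so Gronwall's lemma in the mild formulation excludes explosion.

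**The equation for $\theta^N$.** Apply $Q_j$ to (15), sum over $j$, and use (6). The transport terms sum to $R^\perp v\cdot\nabla w+\mathcal E$. Adding (11) cancels $\mathcal E$ and gives

$$\begin{aligned}d\theta^N+(\mathcal N(\theta^N)+\Lambda^a\theta^N)\,dt={}&\big[\nu\Delta\theta^N+(I-S_N)\mathcal N(w)+S_N(f+G(\theta^N)h)\big]dt\\&+\sqrt\varepsilon\,S_NG(\theta^N)\,dB.\end{aligned} \tag{16}$$

Let $n(s,t)$ be the number of restarts in $(s,t]$.

**Lemma 4.** If $\eta$ is small enough, then $\mathbb E\,n(s,s+1)\le C_K$ for all $s\ge0$. The constant is independent of $N,\varepsilon,\theta_0$ and the $K$-control $h$. In particular, $\tau_i\to\infty$ almost surely.

*Proof.* Work conditionally on $\mathcal F_{\tau_i}$, on the event $\{\tau_i<\infty\}$, and measure time from $\tau_i$. Write $Z_j=\sqrt\varepsilon Y_j+y_j$, where $Y_j$ is as in Lemma 1(b) with drift $S_jR^\perp v$. Freeze its coefficients after $\tau_{i+1}$. By the choice of $\rho$,

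$$\mathbb E\Big[\sup_{s\le t}\|Y(s)\|_*^p\,\Big|\,\mathcal F_{\tau_i}\Big]\le Ct\sum_{j\ge1}2^{(p\rho+a-p\rho_*)j}\le Ct.$$

Up to time $t$ and before the next restart, Lemma 1(a), (4), (7) and Cauchy–Schwarz in time give

$$\begin{aligned}2^{\rho j}\|y_j\|_p&\le C2^{(1-a)j}\eta^2+C(1+\sqrt K)\,2^{(\rho+\beta/2)j}\min(t,\lambda_j^{-1})^{1/2}\\&\le C\eta^2+C(1+\sqrt K)\,t^{(\rho_*-\rho)/a}.\end{aligned}$$

Fix $\eta$ with $C\eta\le1/4$. For small $t_0$, a restart within time $t_0$ then forces $\sup_{s\le t_0}\|Y(s)\|_*\ge\eta/2$. Decreasing $t_0=t_0(K)$, we obtain

$$\mathbb P(\tau_{i+1}-\tau_i\le t_0\mid\mathcal F_{\tau_i})\le1/2.$$

If $n(s,s+t_0)>k$, then the $k$ gaps following the first restart after $s$ all have length at most $t_0$. Hence $\mathbb P(n(s,s+t_0)>k)\le2^{-k}$. ∎

We now apply Lemma 3 between restarts. By (12), adding $w$ increases the oscillation by at most $1$, and $m_{\ell+1,\gamma}(v+w)\le m_{\ell,\gamma}(v)$. Consequently,

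$$\operatorname{osc}v(t)\le e^{-c_1t}\operatorname{osc}\theta_0+\sum_{0<\tau_i\le t}e^{-c_1(t-\tau_i)}. \tag{17}$$

Moreover, if $\operatorname{osc}v\le M$ on $[s,t]$ and $\gamma=\gamma(M)$, then for all $\ell\ge0$,

$$m_{\ell+n(s,t)+1,\gamma}(\theta^N(t))\le\big(m_{\ell,\gamma}(v(s))-c_1\ell(t-s)\big)_+. \tag{18}$$

**Proposition 5.** Fix $K$ and $\kappa>0$. The following statements hold uniformly in $N$, $\varepsilon$ and the $K$-control $h$.

(i) For every $T$ and every compact $\mathcal K_0\subset X$, there is a compact $\mathcal K\subset X$ such that, for all $\theta_0\in\mathcal K_0$,

$$\mathbb P(\theta^N(t)\in\mathcal K\text{ for all }t\le T)\ge1-\kappa.$$

(ii) There is a compact $\mathcal K\subset X$ such that, whenever $s\ge1$ and $\operatorname{osc}\theta_0\le e^{c_1s}$,

$$\mathbb P(\theta^N(t)\in\mathcal K\text{ for all }t\in[s,s+1])\ge1-\kappa.$$

(iii) For every $\theta_0$ and $0<t_1<T$, there are $\gamma,C>0$ such that $\sup_{[t_1,T]}[\theta^N]_{C^\gamma}\le C$ with probability at least $1-\kappa$.

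*Proof.* By Lemma 4, choose $M$ such that $\operatorname{osc}\theta_0+n(0,T)\le M$ with probability at least $1-\kappa$. The heat semigroup does not increase $m_{\ell,\gamma}$. So on this event, with $\gamma=\gamma(M)$, (17) and (18) give

$$m_{\ell+M+1,\gamma}(\theta^N(t))\le\sup_{g\in\mathcal K_0}m_{\ell,\gamma}(g)\qquad(t\le T,\ \ell\ge0).$$

The right side tends to $0$ as $\ell\to\infty$, because $\mathcal K_0$ is bounded and equicontinuous. The Arzelà–Ascoli theorem proves (i). Taking $\ell=M/(c_1t_1)$ and $s=0$ in (18) proves (iii).

In case (ii), Lemma 4 and (17) bound the expectation of

$$\sup_{[s-1,s+1]}\operatorname{osc}v+n(s-1,s+1)$$

by a constant. Where this quantity is at most $M$, apply (18) from time $s-1$ with $\ell=M/c_1$. It gives $[\theta^N(t)]_{C^{\gamma(M)}}\le M/c_1+M+1$ on $[s,s+1]$. ∎

## 5. Proof of Theorem 1

### 5.1 Stability

The $H^{-1/2}$ cancellation used below goes back to Resnick [Re]; see also Marchand [M].

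**Lemma 6.** Let $\mathcal K\subset X$ be compact and $\kappa>0$. There is $C$ such that, for all $\theta,\bar\theta\in\mathcal K$ and $\zeta=\theta-\bar\theta$,

$$|\langle\mathcal N(\theta)-\mathcal N(\bar\theta),\zeta\rangle_{\mathcal H}|+\|G(\theta)-G(\bar\theta)\|_{HS}^2\le\kappa\|\zeta\|_2^2+C\|\zeta\|_{\mathcal H}^2.$$

For $a=1$, the bound on the first term holds for all $\bar\theta\in X$. That term is then also at most $C_*\|\theta\|_\infty\|\zeta\|_2^2$, with $C_*$ universal.

*Proof.* Suppose $\mathcal T$ ranges over a norm-compact set of compact operators on $L^2$. Then $\|\mathcal T(I-S_n)\|\to0$ uniformly, while $\|S_n\zeta\|_2\le2^n\|\zeta\|_{\mathcal H}$. Hence

$$|\langle\mathcal T\zeta,\zeta\rangle|\le\kappa\|\zeta\|_2^2+C\|\zeta\|_{\mathcal H}^2.$$

It therefore suffices to write each term as $\langle\mathcal T\zeta,\zeta\rangle$, with $\mathcal T$ compact and norm-continuous in $(\theta,\bar\theta)\in X^2$.

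With $u=R^\perp\theta$, the nonlinear term is

$$-\int(\zeta u+\bar\theta R^\perp\zeta)\cdot\nabla\Lambda^{-a}\zeta.$$

If $a>1$, then $\nabla\Lambda^{-a}$ is compact from $L^2$ to some $L^r$ with $r>2$. Also $R^\perp$ is bounded from $X$ to every Lebesgue space with finite exponent. This gives the required form.

If $a=1$, then $R^\perp\zeta\cdot R\zeta=0$ pointwise. Since $R_i^*=-R_i$, the term equals $\frac12\sum_i\langle[R_i,u_i]\zeta,\zeta\rangle$. The commutator theorem of [CRW] gives

$$\|[R_i,u_i]\|_{L^2\to L^2}\le C\|u_i\|_{BMO}\le C\|\theta\|_\infty.$$

The operator $[R_i,e^{ik\cdot x}]$ is a frequency shift composed with a multiplier that vanishes at infinity, so it is compact. By density of trigonometric polynomials in $X$, the operator $[R_i,u_i]$ is compact for every $\theta\in X$.

For the noise, write $\sigma(\cdot,\theta)-\sigma(\cdot,\bar\theta)=g\zeta$, where

$$g=\int_0^1\partial_\theta\sigma(\cdot,\bar\theta+s\zeta)\,ds.$$

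This function depends continuously on $(\theta,\bar\theta)$ in the supremum norm. Let $k_a$ be the periodic kernel of $\Lambda^{-a}$, so that $|k_a(x-y)|\le Cd(x,y)^{a-2}$. Then

$$\|G(\theta)-G(\bar\theta)\|_{HS}^2=\iint(g\zeta)(x)\,q(x,y)k_a(x-y)\,(g\zeta)(y)\,dx\,dy.$$

To justify this identity, first replace $\Lambda^{-a}$ by $\Lambda^{-a}e^{t\Delta}$ and then let $t\to0$. The kernel $qk_a$ is bounded by the integrable function $Cd(x,y)^{a-\beta-2}$. By truncation and Schur's test, it defines a compact operator $\mathcal T_0$. Take $\mathcal T=g\mathcal T_0g$. ∎

Call a family of continuous adapted $X$-valued processes on $[0,T]$ *confined* if, for every $\kappa>0$, there is a compact subset of $X$ in which each member stays with probability at least $1-\kappa$. A single such process is confined, since its law on $C([0,T];X)$ is tight.

**Lemma 7.** Let $(\theta_n)$ and $(\bar\theta_n)$ be confined. Suppose that, for each $n$, both processes solve (3) with the same $\varepsilon_n\in[0,1]$ and the same $K$-control $h_n$, up to errors of the form $\Psi\,dt+\Phi\,dB$. Suppose that the errors satisfy

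$$\mathbb E\int_0^T(\|\Psi\|_{H^{-a}}^2+\|\Phi\|_{HS}^2)\,dt\to0,$$

and that $\mathbb E\|\theta_n(0)-\bar\theta_n(0)\|_{\mathcal H}^2\to0$. Then $\theta_n-\bar\theta_n\to0$ in $C([0,T];X)$, in probability.

*Proof.* Let $\zeta=\theta_n-\bar\theta_n$, and let $\Psi,\Phi$ now denote the differences of the errors. Let $\tau$ be the first time either process leaves a given compact set $\mathcal K$. Itô's formula in the triple $L^2\subset\mathcal H\subset H^{-a}$ and Lemma 6 give, before $\tau$,

$$d\|\zeta\|_{\mathcal H}^2+\|\zeta\|_2^2\,dt\le C\big[(1+|h_n|^2)\|\zeta\|_{\mathcal H}^2+\|\Psi\|_{H^{-a}}^2+\|\Phi\|_{HS}^2\big]dt+dM,$$

where $M$ is a local martingale. Multiply by $\exp(-C\int_0^t(1+|h_n|^2))$, which is at least $e^{-C(T+K)}$. Stopping when $\|\zeta\|_{\mathcal H}$ reaches $\lambda>0$ yields

$$\lambda^2\,\mathbb P\Big(\sup_{t\le\tau\wedge T}\|\zeta\|_{\mathcal H}\ge\lambda\Big)\le C\,\mathbb E\Big[\|\zeta(0)\|_{\mathcal H}^2+\int_0^T(\|\Psi\|_{H^{-a}}^2+\|\Phi\|_{HS}^2)\,dt\Big]\to0.$$

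On the compact set $\mathcal K-\mathcal K$, convergence in $\mathcal H$ implies convergence in $X$. Confinement makes $\mathbb P(\tau<T)$ uniformly small. ∎

With zero errors, this argument gives pathwise uniqueness for (3), also for solutions defined only up to a stopping time. Lemmas 6 and 7 do not use boundedness of $\sigma$.

### 5.2 Existence and continuous dependence

We check that (16) is (3) with vanishing errors. The truncation errors in $f$ and $G$ vanish by (5). By (7),

$$\|(I-S_N)\mathcal N(w)\|_{H^{-1}}\le C2^{-\delta N}.$$

For the viscous term, note that $\mathcal N(w)$ and $S_Nf$ are $O(2^{2N})$ in $L^2$. So is the Hilbert–Schmidt norm of $S_NG$ into $L^2$. Itô's formula for $\|\theta^N\|_2^2$ therefore gives $\nu\,\mathbb E\int_0^T\|\nabla\theta^N\|_2^2\,dt\le C2^{4N}$. Thus

$$\mathbb E\int_0^T\|\nu\Delta\theta^N\|_{H^{-1}}^2dt\le C\nu2^{4N}=C2^{-N}.$$

By Proposition 5(i) and Lemma 7, the sequence $\theta^N$ is Cauchy in probability in $C([0,T];X)$, for every $T$. The maps $\mathcal N:X\to H^{-1}$ and $G$ are continuous, so the limit $\theta$ solves (3). When $h=0$, it is a measurable function of $B$.

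The bounds in Proposition 5 concern closed sets, so **they also hold for $\theta$**. Together with Lemma 7, they give continuous dependence on $\theta_0$.

### 5.3 Hölder regularity

Fix $0<t_1<T$. By Proposition 5(iii), $\theta$ is almost surely bounded in $C^\gamma$ on $[t_1,T]$, for some random $\gamma\in(0,1)$. The same then holds for $u$. We have

$$dP_j\theta+(S_ju\cdot\nabla+L_j)P_j\theta\,dt=(F_j+P_jf+P_jG(\theta)h)\,dt+\sqrt\varepsilon P_jG(\theta)\,dB,$$

where $F_j=S_ju\cdot\nabla P_j\theta-P_j\mathcal N(\theta)$. Let $\pi_j$ be the kernel of $P_j$. As in [CET], incompressibility gives

$$F_j(x)=(S_ju-u)(x)\cdot\nabla P_j\theta(x)-\int\nabla\pi_j(z)\cdot(u(x-z)-u(x))(\theta(x-z)-\theta(x))\,dz.$$

Hence $\|F_j\|_\infty\le C2^{(1-2\gamma)j}$.

Let $Y_j$ be as in Lemma 1(b), with drift $S_ju$ and started at $t_1$. Summing the moment bounds over $j$ shows that, almost surely and for every even $p'$,

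$$\sup_{[t_1,T]}\|Y_j\|_{p'}\le C2^{-(\rho_*-3/p')j},$$

with a random constant. Apply Lemma 1(a) to $P_j\theta-\sqrt\varepsilon Y_j$, and then Bernstein's inequality. This gives

$$\|P_j\theta(t)\|_\infty\le C2^{5j/p'}\big(e^{-\lambda_j(t-t_1)}+2^{-2\gamma j}+2^{-\rho_*j}\big).$$

So after any positive delay, the exponent $\gamma$ improves to any exponent below $\min(2\gamma,\rho_*)$. This holds simultaneously for all rational starting times. Finitely many iterations reach any exponent below $\rho_*$. Continuity in time follows by interpolation with $X$.

### 5.4 Linear growth

Assume (B). Choose bounded truncations $\sigma_m$ that satisfy the same smoothness and growth conditions and equal $\sigma$ for $|\theta|\le m$. Let $\theta$ solve (3) with $\sigma_m$. We claim that

$$\mathbb E\sup_{t\le T}\|\theta(t)\|_\infty^8\le C_{T,K}(1+\|\theta_0\|_\infty^8), \tag{19}$$

uniformly in $m$ and $\varepsilon$. Given (19), local uniqueness lets us patch the truncated solutions into a global solution. Proposition 5(i), continuous dependence and Hölder regularity then carry over.

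Put $\Gamma(t)=\|\sigma_m(\cdot,\theta(t))\|_\infty$. Since $q$ is bounded, $\sum_k|S_nG_k(\theta)(x)|^2\le C\Gamma^2$ for all $n$ and $x$. Fix $t_1>0$ and solve

$$dy_n+(S_nu\cdot\nabla+\Lambda^a)y_n\,dt=S_nG(\theta)(h\,dt+\sqrt\varepsilon\,dB),\qquad y_n(t_1)=S_n\theta(t_1).$$

The difference $S_n\theta-y_n$ is forced by $\operatorname{div}(S_nu\,S_n\theta-S_n(u\theta))$. By Section 5.3 we may take $\gamma\in(1/4,1/2)$. The field inside the divergence is $O(2^{-2\gamma n})$ by [CET], and its frequencies are at most $2^{n+1}$. So the force tends to zero in $H^{-1/2}$. The $L^2$ energy estimate shows that $y_n\to\theta$ in $C([t_1,T];L^2)$ almost surely.

Let $U(t,s)$ be the pathwise solution operator of $\partial_t+S_nu\cdot\nabla+\Lambda^a$. It contracts $L^8$ and $L^\infty$. Moreover, independently of the drift,

$$\|U(t,s)\|_{L^8\to L^\infty}\le C_T(t-s)^{-1/4}.$$

To see this, argue as in [CC]. Suppose $\|y\|_8\le1$ and $y$ attains a large maximum $M$ at $x$. Integrating over $r<|z|<2r$ gives $\Lambda^ay(x)\ge cr^{-a}(M-Cr^{-1/4})$ for $r\le1$. The choice $r=(2C/M)^4$ gives $M'\le-cM^5$. Minima are treated in the same way.

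Let $Y$ solve the same linear equation with force $S_nG(\theta)\,dB$ and $Y(t_1)=0$. Use the dyadic grid with origin $t_1$. For a dyadic interval $J$, let $Y_J$ be the value at the right endpoint of the solution started from zero at the left endpoint. Itô's formula, together with $\Gamma^2y^6\le|J|^{-1}y^8+|J|^3\Gamma^8$, gives

$$\mathbb E\|Y_J\|_8^8\le C|J|^3\,\mathbb E\int_J\Gamma^8.$$

Every interval $[t_1,s)$ is a disjoint union of dyadic intervals $J$ with $\operatorname{dist}(J,s)\ge|J|$, at most two of each length. By linearity, $Y(s)=\sum_JU(s,\sup J)Y_J$. Bound the maximum over intervals of a given length by their $\ell^8$ sum. This yields

$$\Big(\mathbb E\sup_{[t_1,t]}\|Y\|_\infty^8\Big)^{1/8}\le C\sum_{l:\,2^{-l}\le T}2^{l/4-3l/8}\Big(\mathbb E\int_0^t\Gamma^8\Big)^{1/8}.$$

The series converges. The control contributes at most $C\sqrt K(\int_0^t\Gamma^2)^{1/2}$ to $\|y_n\|_\infty$. Let $n\to\infty$ and then $t_1\to0$, using Fatou's lemma. We obtain

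$$\mathbb E\sup_{[0,t]}\|\theta\|_\infty^8\le C\|\theta_0\|_\infty^8+C\int_0^t\mathbb E\,\Gamma^8\,ds<\infty.$$

Since $\Gamma\le A(1+\|\theta\|_\infty)$, Gronwall's lemma proves (19).

### 5.5 Sharpness

Suppose that a solution with the model noise exists up to a stopping time $\tau$ with $\mathbb E\tau>0$. Decreasing $\tau$, we may assume that $\tau\le1$ and that $\|\theta\|_\infty$ is bounded by a constant on $[0,\tau]$.

Apply Itô's formula to $\|S_n\theta\|_{\mathcal H}^2$. The drift terms are bounded uniformly in $n$, because $\theta$ is bounded in $L^2$ and $\mathcal N(\theta)+\Lambda^a\theta$ is bounded in $H^{-a}$. Therefore the expected Itô correction is bounded:

$$\varepsilon\,\mathbb E\tau\sum_{k\in\mathbb Z^2\setminus\{0\}}\varphi(2^{-n}k)^2|k|^{-a-2s_0}\le C.$$

Letting $n\to\infty$ forces $a+2s_0>2$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We use the following immediate consequence of [BD, Theorem 4.4]. Let $\mathcal G^\varepsilon(B)$ be measurable functionals of $B$ with values in a Polish space, and let $\mathcal G^0$ map $L^2(0,T;\ell^2)$ into that space. Suppose that, for every $K$:

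1. $\mathcal G^0$ is continuous on $\{\int|h|^2\le K\}$ with the weak topology.
2. For all $K$-controls $h^\varepsilon$, the distance between $\mathcal G^\varepsilon(B+\varepsilon^{-1/2}\int_0^\cdot h^\varepsilon)$ and $\mathcal G^0(h^\varepsilon)$ tends to zero in probability.

Then $\mathcal G^\varepsilon(B)$ satisfies the Laplace principle, and equivalently the large deviation principle, with good rate function $\phi\mapsto\inf\{\frac12\int|h|^2:\mathcal G^0(h)=\phi\}$.

Let $\mathcal G^\varepsilon$ be the solution map of (1), and let $\mathcal G^0(h)=\theta^h$.

For condition 1, let $h_n\rightharpoonup h$. We also allow initial values that converge in $X$. By Proposition 5(i) with $\kappa=1/2$, the deterministic paths $\theta^{h_n}$ lie in one compact subset of $X$. The equation makes them equicontinuous in $H^{-a}$, and therefore in $X$. So they are relatively compact in $C([0,T];X)$. By continuity of $\mathcal N$ and $G$, every limit solves the skeleton equation with control $h$. Uniqueness gives $\theta^{h_n}\to\theta^h$.

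For condition 2, Girsanov's theorem shows that $\mathcal G^\varepsilon(B+\varepsilon^{-1/2}\int_0^\cdot h^\varepsilon)$ solves (3) with control $h^\varepsilon$. It therefore solves the skeleton equation up to the error $\sqrt\varepsilon\,G(\theta)\,dB$. This error vanishes in the sense of Lemma 7, by (5) in case (A) and by (4) and (19) in case (B). Both families are confined, so Lemma 7 applies. ∎

## 7. Proof of Theorem 3

### 7.1 Part (a)

Pathwise uniqueness and continuous dependence give the Markov and Feller properties in the usual way. For $\theta_0=0$, the laws of $\theta(t)$, $t\ge1$, are tight by Proposition 5(ii). The Krylov–Bogoliubov theorem gives an invariant measure.

### 7.2 Part (b)

Let $\mathcal P_t$ be the transition kernel. By Doob's theorem [KS], if an invariant probability measure exists and all the measures $\mathcal P_1(x,\cdot)$ are equivalent, then $\mathcal P_t(x,\cdot)$ converges to it in total variation for every $x$. We prove this equivalence. The argument combines low-mode feedback, as in [RZZ2], with a finite-time coupling by change of measure, as in [W].

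Our existence and uniqueness proof permits an extra progressively measurable drift $F(t,\omega,\theta)$ that is uniformly bounded in $X$ and uniformly Lipschitz in $\theta$ for the $\mathcal H$ norm. Indeed, it is treated as part of $f$ in (5), (15) and Lemma 4, and it adds only $C\|\zeta\|_{\mathcal H}^2$ in Lemma 7.

Fix $x\ne y$ in $X$ and $\kappa>0$. Let $\theta$ start from $x$. Choose a compact set whose exit time $\tau$ for $\theta$ satisfies $\mathbb P(\tau<1)\le\kappa$. By Lemma 6, there is $C_0$ such that, before $\tau$, for every $\bar\theta\in X$ and $\zeta=\theta-\bar\theta$,

$$2|\langle\mathcal N(\theta)-\mathcal N(\bar\theta),\zeta\rangle_{\mathcal H}|\le\|\zeta\|_2^2+C_0\|\zeta\|_{\mathcal H}^2.$$

For $t<1$ put

$$\lambda(t)=(1-t)^{-2},\qquad r(t)^2=\|x-y\|_{\mathcal H}^2\exp\Big(C_0t-\int_0^t\lambda\Big).$$

Let $\Pi_\lambda$ be the projection onto frequencies $|k|\le\lambda$. Let $\mathcal R_t$ be the radial projection onto the $\mathcal H$-ball of radius $2r(t)$. On $[0,1)$, solve (1) for $\bar\theta$ from $y$, with the extra drift

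$$F=\lambda(t)\,\mathcal R_t\Pi_{\lambda(t)}(\theta-\bar\theta).$$

Since $r(t)$ decays faster than any power of $1-t$, this drift is uniformly bounded in every Sobolev space. It is uniformly Lipschitz on each $[0,T]$ with $T<1$.

Before $\tau$, and as long as $\|\zeta\|_{\mathcal H}\le2r$,

$$\frac d{dt}\|\zeta\|_{\mathcal H}^2\le-\|\zeta\|_2^2+C_0\|\zeta\|_{\mathcal H}^2-2\lambda\|\Pi_\lambda\zeta\|_{\mathcal H}^2\le(C_0-\lambda)\|\zeta\|_{\mathcal H}^2.$$

By continuity, $\|\zeta(t)\|_{\mathcal H}\le r(t)$ for all $t<\tau\wedge1$.

We can write $F=Gh$, where $h$ is predictable and $|h|=\|\Lambda^{s_0}F\|_2$ is bounded. So $\bar\theta$ is the solution of (3) with this control. It extends continuously to $t=1$, and $\bar\theta(1)=\theta(1)$ on $\{\tau\ge1\}$.

By Girsanov's theorem, the law of $\bar\theta(1)$ is absolutely continuous with respect to $\mathcal P_1(y,\cdot)$. Hence every $\mathcal P_1(y,\cdot)$-null set has $\mathcal P_1(x,\cdot)$-measure at most $\kappa$. Since $\kappa$, $x$ and $y$ are arbitrary, the kernels are equivalent.

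### 7.3 Part (c)

**Step 1: the skeleton equation forgets its initial value.** Let $\theta,\bar\theta$ be skeleton solutions with the same control, where $\int_0^\infty|h|^2\le K$, and with initial values in a compact set $\mathcal K_0$. By Proposition 5(i) and (ii), they stay for all time in a compact set depending only on $K$ and $\mathcal K_0$.

Since $a=1$, we have $\langle\mathcal N(\theta),\theta\rangle_{\mathcal H}=0$. Thus

$$\frac d{dt}\|\theta\|_{\mathcal H}^2+\|\theta\|_2^2\le C|h|^2. \tag{20}$$

So $\int_0^\infty\|\theta\|_2^2\,dt\le C$. Let $J=\{t:C_*\|\theta(t)\|_\infty>1/4\}$. By compactness, $\|\theta\|_2$ is bounded below on $J$, so $|J|\le C$.

Lemma 6 also gives $\|G(\theta)-G(\bar\theta)\|_{HS}\le C\|\zeta\|_2$ for $\zeta=\theta-\bar\theta$. Using its first bound on the nonlinear term on $J$, and its second bound off $J$, we get

$$\frac d{dt}\|\zeta\|_{\mathcal H}^2\le(-1+C\mathbf 1_J+C|h|^2)\|\zeta\|_{\mathcal H}^2.$$

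Hence $\|\zeta(t)\|_{\mathcal H}^2\le Ce^{-t}$. By compactness, $\|\zeta(t)\|_\infty\to0$, uniformly over these initial values and controls.

**Step 2: the limit map.** For $h\in L^2((-\infty,0];\ell^2)$, let $\Xi_T(x,h)$ be the value at time $0$ of the skeleton solution that equals $x$ at time $-T$. By Step 1, $\Xi_T(x,h)$ converges as $T\to\infty$ to a limit $\Xi(h)$ independent of $x$. The convergence is uniform for $x$ in compact sets and $h$ in balls. By Section 6, $\Xi$ is therefore continuous on balls with the weak topology.

Likewise, the solutions started from zero at time $-T$ converge locally uniformly to a solution on $(-\infty,0]$. By (20) and compactness, this solution tends to zero in $X$ at $-\infty$. Conversely, every solution tending to zero at $-\infty$ satisfies $\theta(0)=\Xi_T(\theta(-T),h)\to\Xi(h)$. Thus

$$V(x)=\inf\Big\{\tfrac12\int_{-\infty}^0|h|^2dt:\ \Xi(h)=x\Big\}.$$

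**Step 3: solutions started in the remote past.** Choose $T_\varepsilon\to\infty$ so fast that the set

$$A_\varepsilon=\{x\in X:\operatorname{osc}x\le e^{c_1T_\varepsilon/2}\}$$

satisfies $\mu^\varepsilon(X\setminus A_\varepsilon)\le e^{-1/\varepsilon^2}$. Take any points $x_\varepsilon\in A_\varepsilon$, and start (1) from $x_\varepsilon$ at time $-T_\varepsilon$. We claim that the values at time $0$ satisfy the Laplace principle with good rate function $V$.

The criterion of Section 6 applies on $(-\infty,0]$, through the time change $dB_t=e^{-t/2}\,dB'_{e^t}$ with $B'$ a Brownian motion on $[0,1]$. Condition 1 holds for $\mathcal G^0=\Xi$ by Step 2.

For condition 2, let $\theta^\varepsilon$ be the solution with a $K$-control $h^\varepsilon$. Fix $T$ and $\kappa>0$. By Proposition 5(ii), for small $\varepsilon$ these processes are confined on $[-T,0]$. Moreover, with probability at least $1-\kappa$, the value $\theta^\varepsilon(-T)$ lies in a compact set that does not depend on $T$. The skeleton solutions started from these values are also confined, by Proposition 5(i). Lemma 7 gives

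$$\theta^\varepsilon(0)-\Xi_T(\theta^\varepsilon(-T),h^\varepsilon)\to0\quad\text{in probability}.$$

Now let $T\to\infty$, using the uniform convergence in Step 2, and then let $\kappa\to0$. We obtain $\theta^\varepsilon(0)-\Xi(h^\varepsilon)\to0$ in probability. This proves the claim.

**Step 4: conclusion.** Let $F$ be bounded and continuous on $X$. Since the points $x_\varepsilon$ were arbitrary,

$$\varepsilon\log\big(\mathcal P^\varepsilon_{T_\varepsilon}e^{-F/\varepsilon}\big)(x)\to-\inf_X(F+V)\quad\text{uniformly for }x\in A_\varepsilon.$$

By invariance, $\int e^{-F/\varepsilon}d\mu^\varepsilon=\int\mathcal P^\varepsilon_{T_\varepsilon}e^{-F/\varepsilon}\,d\mu^\varepsilon$. The contribution of $X\setminus A_\varepsilon$ is superexponentially small. So $(\mu^\varepsilon)$ satisfies the Laplace principle, and hence the large deviation principle, with good rate function $V$. ∎
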